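# Treewidth and Pathwidth of 3-Manifolds from Their Geometric Decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the treewidth and the pathwidth of every closed orientable 3-manifold up to a universal multiplicative constant. From the geometric decomposition of a 3-manifold $M$ we read off a finite graph $G(M)$. It has a node for each Seifert piece, for each JSJ torus, and for each point of a net in the thick part of each hyperbolic piece. We prove that $M$ and $G(M)$ have comparable treewidth and comparable pathwidth. No assumption is made on gluing maps, injectivity radius or incompressible surfaces.

The lower bound holds for every triangulated 3-manifold that maps to $M$ with non-zero degree. Hence both widths are monotone under such maps, up to a constant independent of the degree. We also obtain an algorithm that approximates either width of an arbitrary closed orientable 3-manifold within a constant factor and finds a corresponding triangulation. For hyperbolic manifolds we identify both widths with min-max areas.

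## 1 Introduction

Many hard problems about a triangulated 3-manifold can be solved by dynamic programming when the dual graph of the triangulation has small treewidth [5, 6]. The reach of these algorithms is governed by an invariant of the manifold. The *treewidth* $\operatorname{tw}(M)$ is the minimum, over all triangulations of $M$, of the treewidth of the dual graph. The *pathwidth* $\operatorname{pw}(M)$ is defined in the same way. One would like to know what these invariants measure, and how to find a triangulation that nearly attains them.

Earlier work gives partial answers. Both widths are at most linear in the Heegaard genus [15] and, for hyperbolic manifolds, in the volume [14, 20]. Neither bound can be reversed in general. Huszár, Spreer and Wagner [17] bound the treewidth of a non-Haken manifold from below by its Heegaard genus. Huszár and Spreer [16] bound both widths from below by those of the dual graph of the JSJ decomposition, provided the gluing maps are sufficiently complicated. These results leave the widths undetermined even for Haken hyperbolic manifolds. Since the minimum ranges over infinitely many triangulations, it is also unclear from the definition whether any algorithm can approximate it.

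**The main result.** We describe both widths for all closed, connected, orientable 3-manifolds. Cut $M$ into prime summands, and cut these along their JSJ tori. The *geometric graph* $G(M)$ has one node for each Seifert piece and one for each JSJ torus. Each hyperbolic piece contributes the points of a net in its thick part, at a fixed universal scale. Arcs join nodes that are next to each other in $M$; see Definition 7.

Throughout, $w$ stands for either $\operatorname{tw}+1$ or $\operatorname{pw}+1$, for graphs and for manifolds. We write $x\lesssim y$ or $x=O(y)$ if $x\le Cy$ for a universal constant $C$, and $x\asymp y$ if $x\lesssim y\lesssim x$.

**Theorem 1 (Geometric characterization).** *Every closed, connected, orientable 3-manifold $M$ satisfies*
$$\operatorname{tw}(M)+1\asymp\operatorname{tw}(G(M))+1\qquad\text{and}\qquad\operatorname{pw}(M)+1\asymp\operatorname{pw}(G(M))+1 .$$

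The proof of the lower bound uses only the fundamental cycle of a triangulation. It therefore also gives the following.

**Theorem 2 (Monotonicity).** *If there is a map $N\to M$ of non-zero degree between closed, connected, oriented 3-manifolds, then $w(M)\lesssim w(N)$.*

The constant does not depend on the degree. In particular, passing to a finite cover lowers $w$ by at most a universal factor.

**An algorithmic construction.** The graph $G(M)$ can be computed from any triangulation of $M$. This leads to what is, to our knowledge, the first constant-factor approximation algorithm for these invariants.

**Theorem 3.** *There is an algorithm that, given a triangulation of a closed, connected, orientable 3-manifold $M$, outputs a triangulation of $M$ whose dual graph $\Gamma$ satisfies $w(\Gamma)\lesssim w(M)$.*

We give no bound on the running time. It cannot be polynomial unless $\mathsf P=\mathsf{NP}$, by the reduction in [16, Section 6] and Bonnet's recent hardness theorem for cubic graphs [3].

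**Applications.** Changing the gluing maps of a JSJ decomposition changes $w$ by at most a universal factor, and the gluing hypothesis of [16] can be dropped at the cost of larger constants (Corollary 17). The Heegaard genus of a non-Haken manifold is at most linear in that of any manifold mapping to it with non-zero degree (Corollary 18). For a hyperbolic manifold, pathwidth is comparable to the area needed to sweep it out, and treewidth to the area needed to split any mass distribution into two comparable parts (Corollary 19).

**Outline of the proof of Theorem 1.** For the lower bound we straighten a map $f\colon N\to M$ from a triangulated manifold. Afterwards each triangle has area at most $\pi$ in the hyperbolic pieces, and its image is one-dimensional in all but boundedly many of the other pieces. A set of tetrahedra bounded by $k$ triangles then has a well-defined local degree at all but $O(k)$ nodes of $G(M)$. This degree is constant on each component of the remaining graph. The delicate point is constancy along a cusp, where a surface of tiny area can cover an entire cross-section. We show that each cusp where the degree jumps uses up either a definite area or a cohomology class of the $k$ triangles. Additivity of the degree then turns a decomposition of the dual graph into a winning strategy in a cops-and-robber game on $G(M)$.

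For the upper bound we triangulate the thick parts along the net. The Seifert pieces are triangulated along an optimal decomposition of the graph, and all gluings and Dehn fillings are realized by chains of bounded-size blocks.

Several ingredients come from earlier work. Straightening is due to Thurston and Gromov [10, 25]. Gromov and Guth [11, Lemma 4.4] combined it with an isoperimetric inequality to bound the product of volume and Cheeger constant of a hyperbolic target. Hoffoss and Maher [12, 13] used Voronoi cells of the thick part to compare widths of generalized Heegaard splittings with areas of level sets. Corollary 19 is a counterpart of their theorems for triangulations. Our treatment of triangles crossing JSJ tori draws on Dunwoody's tracks [9], Delzant's use of acylindricity [7], and the projections to vertex spaces in [4]. The triangulation of the thick part goes back to Jørgensen and Thurston; see [18, 20].

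**Organization of the paper.** Section 2 collects background and defines $G(M)$. Section 3 develops the straightening, and Section 4 proves the lower bound. Section 5 proves the upper bound and deduces Theorems 1–3. Applications follow in Section 6 and open problems in Section 7. Two triangulation lemmas are proved in the Appendix.

## 2 Preliminaries

### 2.1 Graphs

Graphs have *nodes* and *arcs*, and triangulations have *vertices* and *edges*. A *tree decomposition* of a graph assigns a set $B_t$ of its nodes, called a *bag*, to each node $t$ of a tree. Every arc must have both ends in some bag, and the bags containing a given node must form a non-empty subtree. In a *path decomposition* the tree is a path. The word *decomposition* refers to the kind that matches $w$. Thus $w(G)$ is the least possible size of the largest bag.

Attaching any number of leaves to the nodes of a graph increases $w$ by at most one. Subdividing its arcs any number of times increases $w$ by at most two. In both cases one inserts copies of existing bags and adds the new nodes to them, one or two at a time.

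**Lemma 4.** *Assign to each node $x$ of a graph $H$ a non-empty connected subgraph $\varphi(x)$ of a graph $G$. Suppose that for adjacent $x,y$ the subgraphs $\varphi(x),\varphi(y)$ meet or are joined by an arc. Suppose also that every node of $G$ lies in $\varphi(x)$ for at most $c$ nodes $x$. Then $w(H)\le c\,w(G)$.*

*Proof.* Replace each bag $B$ of a decomposition of $G$ by $\{x:\varphi(x)\cap B\neq\emptyset\}$. ∎

In the *cops-and-robber game*, the cops occupy a set of nodes, initially empty. In each move they either enlarge this set or shrink it. During a move the robber may run along any path avoiding the cops that stay in place. He is caught if he cannot end the move on an unoccupied node. The cops may return to nodes they have left.

**Theorem 5 ([24], [2]).** *If $k$ cops can catch a visible robber on $G$, then $\operatorname{tw}(G)+1\le k$. If $k$ cops can catch an invisible robber, then $\operatorname{pw}(G)+1\le k$.*

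Our cops always pass from a set $Z$ to a set $Z'$ by way of $Z\cup Z'$. The robber then runs within $G-Z$ to a node outside $Z\cup Z'$, and from there within $G-Z'$.

We also use a standard separator criterion (cf. [23]). Suppose that for every set $S$ of nodes there is a set $Z$ of at most $k$ nodes such that each component of $G-Z$ contains at most $3|S|/4$ nodes of $S$. Then $\operatorname{tw}(G)\le5k$.

### 2.2 Manifolds

All 3-manifolds are orientable. As in [16], a triangulation $\mathcal T$ consists of tetrahedra with faces identified in pairs, and need not be simplicial. Its dual graph $\Gamma(\mathcal T)$ has a node for each tetrahedron and an arc for each identification. *Area* means two-dimensional Hausdorff measure.

**The geometric decomposition.** We refer to [1]. A closed 3-manifold is a connected sum of prime manifolds; we regard $S^3$ as its own prime summand. By geometrization, the JSJ tori cut a prime manifold into pieces that are Seifert fibered or have a complete hyperbolic interior of finite volume. There may be no tori, and $S^2\times S^1$ counts as a single Seifert piece.

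Call a prime manifold *elementary* if it is Seifert fibered or finitely covered by a torus bundle. An elementary manifold has at most one JSJ torus. A non-elementary prime manifold is aspherical, so its fundamental group is torsion-free.

**Theorem 6 (Wilton–Zalesskii [26, Section 2]).** *Let $P$ be a closed, non-elementary prime 3-manifold. No non-trivial element of $\pi_1(P)$ fixes a path of five arcs in the Bass–Serre tree of the JSJ decomposition.*

**Thick parts and nets.** Fix
$$\delta=\log 1.0001,\qquad \varepsilon=100\,\delta .$$
Let $Y$ be the interior of a hyperbolic piece. For $x\in Y$ let $\ell(x)$ be the length of a shortest homotopically non-trivial loop through $x$. The function $\ell$ is 2-Lipschitz. We write $Y_{<r}=\{\ell<r\}$, and similarly for the other inequalities.

The number $10\varepsilon<0.1$ is a Margulis constant [22]. Hence for $r\le10\varepsilon$ each component of $Y_{<r}$ is a round tube about a closed geodesic or a horospherical cusp. In a cusp, $\ell$ is constant on each horospherical torus. Every cusp *leads to* a JSJ torus.

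The thick part $Y_{\ge\varepsilon}$ is non-empty, compact and connected. A *net* is a maximal subset of $Y_{\ge\varepsilon}$ whose points have mutual distance at least $\delta$. Every point of $Y_{\ge\varepsilon}$ is at distance less than $\delta$ from the net.

**Definition 7.** Let $P$ be prime, and choose a net in each of its hyperbolic pieces. The nodes of the *geometric graph* $G(P)$ are the Seifert pieces, the JSJ tori and the net points. Arcs join

1. two net points of the same piece at distance at most $2\delta$;
2. a JSJ torus and a Seifert piece adjacent to it;
3. a JSJ torus and every net point lying in a cusp of some $Y_{<5\varepsilon}$ that leads to this torus.

For a general $M$, the graph $G(M)$ is the disjoint union of the graphs of its prime summands.

All our results hold for every choice of nets.

For a net point $v$ let $U_v$ be the open ball of radius $3\delta$ about $v$. It is isometric to a ball in $\mathbb H^3$. The balls of radius $\delta/2$ about the net points are disjoint, and we denote their volume by $10\beta$. By volume comparison, every point lies in $O(1)$ of the balls $U_v$. If $v,v'$ are adjacent net points, then $U_v\cap U_{v'}$ has volume more than $10\beta$.

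**Lemma 8.** *There is a universal $a_0>0$ with the following property. If $E\subset U_v$ is relatively closed and has area less than $a_0$, then one component of $U_v\setminus E$ has volume greater than $\operatorname{vol}(U_v)-\beta$.*

*Proof.* Consider a ball of radius $r$, and a point $x\in U_v$ at distance $\rho$ from its center. The points $y\in U_v$ for which the segment $xy$ meets this ball have volume $O(\min\{1,r^2/\rho^2\})$. Integrating over $x$, the pairs $(x,y)$ with this property have measure $O(r^2)$. By covering $E$ with small balls, we see that the pairs whose segment meets $E$ have measure $O(\operatorname{area}E)$. If $a_0$ is small, some $x$ is therefore joined by segments missing $E$ to all points outside a set of volume less than $\beta$. ∎

We call this component the *large component*. Large components belonging to adjacent net points intersect.

## 3 Straight Maps and Local Degrees

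In this section $P$ is a non-elementary prime manifold, $N$ is a closed oriented 3-manifold with a triangulation $\mathcal T$, and $f\colon N\to P$ is a continuous map.

### 3.1 Blocks and chambers

Thicken each JSJ torus to a *collar* $T^2\times[0,1]$. The collars and the pieces are the *blocks* of $P$, and the tori between blocks are the *walls*. Thus the non-hyperbolic blocks correspond to the nodes of $G(P)$ that are not net points.

Identify the interior of each hyperbolic block with its complete hyperbolic structure $Y$. Write a cusp of $Y_{<10\varepsilon}$ as $Q=W\times(0,\infty)$, where the tori $W_s=W\times\{s\}$ are horospherical and the vertical lines are unit-speed geodesics. We choose the identification so that the wall at the end of $Q$ is $W\times\{\infty\}$. A geodesic running out into $Q$ then has an endpoint on this wall.

A *chamber* is a component of the preimage of a block in the universal cover $\widetilde P$. Chambers are simply connected and non-compact. They meet along planes, which we also call walls. The chambers and walls are the nodes and arcs of a tree $\mathcal S$, obtained from the Bass–Serre tree by subdividing each arc once.

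Any path in $\mathcal S$ with at least ten arcs has trivial setwise stabilizer. Indeed, it contains five collar chambers, so its pointwise stabilizer is trivial by Theorem 6. An element reversing it would then have order two.

The interior of a hyperbolic chamber is $\mathbb H^3$, and its walls correspond to the parabolic points. Two distinct walls are joined by the geodesic between the corresponding points.

### 3.2 Straightening

**Proposition 9.** *After a homotopy of $f$, every triangle of $\mathcal T$ is cut by disjoint arcs into finitely many polygons, called regions, each of which is mapped into one block. Every region has one of the following types.*

- *Degenerate: the region is a rectangle, and $f$ projects it onto a smooth path. If the block is hyperbolic, this path is a geodesic running from cusp to cusp.*
- *Geodesic: the block is hyperbolic, and $f$ parametrizes a geodesic triangle in it. Unless $P$ itself is hyperbolic, this is the closure of an ideal triangle with parabolic vertices.*
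- *Exceptional: the block is not hyperbolic, and nothing more is asserted.*

*Each triangle has at most one geodesic region and at most 36 exceptional regions. If its geodesic region has a vertex in a cusp, then it has an exceptional region in the collar to which that cusp leads.*

*Proof.* If $P$ is hyperbolic, we use the usual straightening, which replaces each simplex by a possibly degenerate geodesic simplex. Otherwise, first homotope all vertices of $\mathcal T$ to a point inside a collar.

*Equivariant choices.* For each unoriented path of 11 arcs in $\mathcal S$, choose a point on its middle wall. If this wall bounds a hyperbolic chamber, take the endpoint of the geodesic joining the two walls by which the path crosses that chamber. Next, for each unoriented path of 12 arcs, choose a smooth path in its middle chamber. It must join the two points chosen for the two subpaths of 11 arcs, and in a hyperbolic chamber it must be the geodesic. The deck group acts freely on the paths in question, so all choices can be made equivariantly.

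*Edges.* Lift the image of an edge of $\mathcal T$ to $\widetilde P$. Its endpoints lie in collar chambers, which are joined by a path $\gamma$ in $\mathcal S$. Replace the lifted edge by a piecewise smooth path with the same endpoints and with one segment in each chamber of $\gamma$. In each hyperbolic chamber use the geodesic between the two relevant walls. At each wall or chamber that is the middle of a subpath of $\gamma$ with 11 or 12 arcs, respectively, use the choice made above. These requirements are consistent. Choose the remaining points and segments arbitrarily, and project to $P$. By equivariance, every lift of the new edge obeys the same rules.

*Triangles.* The chambers containing the three corners of a lifted triangle span a tripod in $\mathcal S$, whose legs may have length zero. Each wall of the tripod is crossed by two sides of the triangle. Join the two crossing points by an arc in the triangle, keeping these arcs disjoint. They cut the triangle into one region for each node of the tripod.

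Map each arc into its wall. Use a constant map if its endpoints have the same image, and a Euclidean segment if the wall bounds a hyperbolic chamber. The boundary of each region is now mapped into the corresponding chamber.

A hyperbolic chamber contains no corner, so it has degree two or three in the tripod. In degree two, both sides cross it along the same geodesic, and we make the region degenerate. In degree three it is the center of the tripod. The boundary of the region then traces the boundary of the closure of an ideal triangle, and we make the region geodesic.

Now consider a non-hyperbolic chamber at distance at least six from both ends of its leg. The path of 12 arcs centered at it lies in the leg. Hence both sides cross the chamber along the same path, and we make the region degenerate.

At most twelve nodes of each leg remain. Declare their regions exceptional and map them into their chambers, which are simply connected. The regions adjacent to a geodesic region are among them.

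The new map on the 2-skeleton is homotopic to the old one, because the two are homotopic on the 1-skeleton and $\pi_2(P)=0$. Extend this homotopy to $N$. ∎

From now on $f$ is the map just constructed. We will repeatedly use that a closed subset of a finite union of smooth paths cannot disconnect a connected open subset of a 3-manifold.

### 3.3 Local degrees

Orient the tetrahedra of $\mathcal T$ so that their sum is the fundamental cycle $[N]$. Let $A$ be an integer combination of tetrahedra, and let $p\notin f(\operatorname{supp}\partial A)$. Then $f_*A$ defines a class
$$u_A(p)\in H_3(P,P\setminus\{p\})=\mathbb Z ,$$
the *local degree*. It is locally constant in $p$ and additive in $A$, and $u_{[N]}=\deg f$. Up to sign, $u_A(p)-u_A(q)$ is the intersection number of $f_*\partial A$ with a path from $p$ to $q$.

**Lemma 10.** *Let $\sigma$ be a tetrahedron of $\mathcal T$. Away from the images of its faces, $u_\sigma$ has the following properties.*

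1. *In the interiors of the hyperbolic blocks, it vanishes outside a set of total volume less than 2.*
2. *It vanishes in the interior of every non-hyperbolic block that receives no exceptional region of a face of $\sigma$.*

*Proof.* Lift the map of the abstract tetrahedron $\sigma$ to $\widetilde P$, and let $\tilde u$ be the local degree of the lift. Then $u_\sigma(p)$ is the sum of $\tilde u$ over the preimages of $p$. The function $\tilde u$ vanishes outside a compact set. So it vanishes on every connected set that misses the lifted faces and is not relatively compact in $\widetilde P$.

In a chamber over a block as in (2), the lifted faces meet the interior only in finitely many paths. Their complement is such a set, which proves (2).

Now take a hyperbolic chamber. Each of the four corners lies beyond one of its walls and thus determines a parabolic point. Inside $\mathbb H^3$, the lifted faces lie in the convex hull $D$ of these points. Every point outside $D$ lies in a half-space missing $D$. A half-space contains infinitely many points of an orbit of the deck group, so it is not relatively compact in $\widetilde P$. Hence $\tilde u=0$ outside $D$.

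The hull $D$ has positive volume only if the four walls are distinct. Since $\mathcal S$ is a tree, this happens in at most one chamber. Finally, every geodesic tetrahedron has volume less than 2. If $P$ is hyperbolic, the same argument applies to the convex hull of the four corners. ∎

### 3.4 Essential cusps

Let $K\subset N$ be a union of $k$ closed triangles of $\mathcal T$, and let $Q=W\times(0,\infty)$ be a cusp. Call a level $s$ *generic* if $W_s$ is transverse to all geodesics and geodesic triangles in Proposition 9. Almost every level is generic. For generic $s<t$ put
$$K_s=K\cap f^{-1}(W_s),\qquad K_{[s,t]}=K\cap f^{-1}(W\times[s,t]).$$
These are subcomplexes of a finite subdivision of $K$, and $K_s$ is a graph. The frontier of $K_{[s,t]}$ in $K$ lies in $K_s\cup K_t$.

Call one of these sets *trivial* if $f$ maps every loop in it to a null-homotopic loop in $Q$. Call $Q$ *essential for $K$* if, for some generic $s<t$, the sets $K_s$ and $K_t$ are trivial but $K_{[s,t]}$ is not.

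**Lemma 11.** *At most $3k$ cusps are essential for $K$.*

*Proof.* For each essential cusp $Q$, choose such levels $s<t$ and a loop $\gamma_Q$ in $K_{[s,t]}$ whose image in $\pi_1(Q)=\mathbb Z^2$ is non-zero. Choose $\theta\colon Q\to S^1$ so that $\theta\circ f$ has non-zero degree on $\gamma_Q$.

The map $\theta\circ f$ is null-homotopic on $K_s\cup K_t$. We may therefore homotope it on $K_{[s,t]}$ until it is constant on $K_s\cup K_t$, and extend it by this constant to $K$. The resulting class in $H^1(K;\mathbb Z)$ is non-zero on $\gamma_Q$. It is zero on the loops chosen for the other cusps, because the cusps are disjoint.

These classes are thus linearly independent. As $K$ has at most $3k$ edges, $H^1(K;\mathbb Z)$ has rank at most $3k$. ∎

## 4 The Lower Bound

**Theorem 12.** *If $f\colon N\to M$ is a map of non-zero degree between closed, connected, oriented 3-manifolds, then $w(G(M))\lesssim w(N)$.*

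The width of $G(M)$ is the maximum of $w(G(P))$ over the prime summands $P$, and $M$ maps to each summand with degree one. If $P$ is elementary, then $G(P)$ has at most three nodes. So we may work in the setting of Section 3, with $\deg f\ne0$. Write $G=G(P)$.

We first transfer local degrees to the graph. For a net point $v$, the ball $U_v$ has already been defined. For any other node $v$, let $U_v$ be the interior of its block, equipped with any smooth volume form of finite total volume. If $u_A$ takes some value on more than half of $U_v$, denote this value by $F_A(v)$. Otherwise $F_A(v)$ is undefined. Note that $F_A$ depends only on $A$ and $f$.

**Proposition 13.** *For every union $K$ of $k$ triangles of $\mathcal T$ there is a set $Z(K)$ of $O(k)$ nodes of $G$ with the following properties.*

1. *For the chains $A$ with $\partial A$ supported in $K$, the function $F_A$ is defined on $G-Z(K)$ and is additive in $A$ there.*
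2. *If all faces of a tetrahedron $\sigma$ lie in $K$, then $F_\sigma=0$ on $G-Z(K)$.*
3. *For each chain $A$ as in (1), the function $F_A$ is constant on every component of $G-Z(K)$.*

*Proof.* Fix a universal $a$ with
$$0<a\le a_0,\qquad \sqrt a<\min\{\beta,\varepsilon/2\},\qquad \pi a<\beta .$$
By the *area of $K$* in an open subset of a hyperbolic piece we mean the area of the geodesic regions of $K$ there, counted with multiplicity. The total is at most $\pi k$. The proof has four stages.

**1. The set $Z(K)$.** Let $Z=Z(K)$ consist of

- (a) the non-hyperbolic blocks that receive an exceptional region of $K$;
- (b) the net points $v$ such that $K$ has area at least $a$ in $U_v$;
- (c) the net points $v$ such that $u_\sigma\neq0$ on a subset of $U_v$ of volume at least $\beta$, for some tetrahedron $\sigma$ with all faces in $K$;
- (d) the JSJ tori to which there leads a cusp $Q$ that is essential for $K$, or in which $K$ has area at least $a$.

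There are at most $36k$ nodes of type (a). There are $O(k)$ of type (b), since the balls have bounded overlap. At most $2k$ tetrahedra occur in (c), and each contributes $O(1)$ nodes by Lemma 10. By Lemma 11 and the disjointness of the cusps, there are at most $3k+\pi k/a$ nodes of type (d).

**2. Properties (1) and (2).** Let $v\notin Z$. If $v$ is a net point, let $\Omega_v$ be the large component of $U_v\setminus f(K)$, which exists by Lemma 8. Otherwise let $\Omega_v=U_v\setminus f(K)$, which is connected and has full measure.

In both cases $u_A$ is constant on $\Omega_v$, and $\Omega_v$ is more than half of $U_v$. Thus $F_A(v)$ is the value of $u_A$ on $\Omega_v$. This gives (1). Property (2) follows from (c) for net points, and from Lemma 10(2) for the other nodes.

**3. Arcs of the first two kinds.** To prove (3) we compare $F_A$ at the two ends of an arc of $G-Z$. For adjacent net points, the large components intersect. For a Seifert piece and an adjacent collar, the two interiors together with a wall between them form a connected open set. By (a), the set $f(K)$ meets it only in finitely many paths. In both cases the values agree.

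**4. Arcs through a cusp.** Let $v\notin Z$ be a net point adjacent to a JSJ torus $T\notin Z$. Let $Q=W\times(0,\infty)$ be the cusp of $Y_{<10\varepsilon}$ containing $v$. Since $\varepsilon\le\ell(v)<5\varepsilon$, the ball $U_v$ lies in $Q$, and $\ell>\varepsilon/2$ on every torus $W_s$ meeting $U_v$.

We first choose a level $s$. The levels meeting $U_v$ form an interval of length less than 1, and each slice $U_v\cap W_s$ has area less than 1. Since $\operatorname{vol}(\Omega_v)>9\beta$, the levels with
$$\operatorname{area}(\Omega_v\cap W_s)\ge\beta \tag{1}$$
have measure more than $\beta$. Let $\lambda(s)$ be the length of $f(K_s)$, counted with multiplicity. By (d) and the coarea inequality, $\int\lambda(s)\,ds<a$. So the levels with $\lambda(s)>\sqrt a$ have measure less than $\sqrt a<\beta$. Fix a generic $s$ that satisfies (1) and $\lambda(s)\le\sqrt a$. Every embedded cycle of $K_s$ is mapped to a loop in $W_s$ of length less than $\varepsilon/2$, which is null-homotopic. Hence $K_s$ is trivial.

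Next we choose a level $t$. By (a) and the last sentence of Proposition 9, no geodesic region of $K$ has a vertex in $Q$. So there is a generic $t>s+1$ such that the geodesic regions of $K$ miss $W\times[t-1,\infty]$. Each component of $K_t$ is mapped to a point, so $K_t$ is trivial. Moreover, $U_T\cup(W\times(t-1,\infty])$ is a connected open set that meets $f(K)$ only in finitely many paths. Therefore
$$u_A=F_A(T)\quad\text{on } W_t\setminus f(K). \tag{2}$$

By (d) the cusp $Q$ is not essential, so $K_{[s,t]}$ is trivial. Let $g\colon K_{[s,t]}\to W_s$ be the composition of $f$ with the vertical projection. Then $g$ lifts to a map $\tilde g$ into the Euclidean plane covering $W_s$.

A component of $K_s$ whose image has length $\lambda_i$ is mapped by $\tilde g$ into a closed disk of radius $\lambda_i$. A component of $K_t$ is mapped to a point, which we regard as a disk of radius zero. These disks have total area at most $\pi\lambda(s)^2\le\pi a<\beta$. By (1), some $p\in\Omega_v\cap W_s$ lies outside all their projections. Let $q\in W_t$ be the point vertically above $p$. Then $q\notin f(K)$.

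Let $S$ be the part of the cycle $\partial A$ that lies in $K_{[s,t]}$. The intersection number of $f_*\partial A$ with the vertical segment $pq$ is, up to sign, the local degree of $g_*S$ at $p$. This is the sum of the winding numbers of $\tilde g_*\partial S$ about the lifts of $p$.

Now $\partial S$ is a sum of cycles, each supported in one component of $K_s\cup K_t$. Each of them is mapped into a disk containing no lift of $p$. All the winding numbers therefore vanish. With (2) we obtain
$$F_A(v)=u_A(p)=u_A(q)=F_A(T).\qquad∎$$

*Proof of Theorem 12.* Choose $\mathcal T$ and a decomposition $(B_t)$ of $\Gamma(\mathcal T)$ whose bags have size at most $w(N)$. Let $K(t)$ be the union of the faces of the tetrahedra in $B_t$, and put $Z_t=Z(K(t))$. Then $|Z_t|\lesssim w(N)$.

Root the decomposition tree, at an end if it is a path. Assign each tetrahedron to the node closest to the root whose bag contains it. Let $A_t$ be the sum of the tetrahedra assigned to $t$ or to its descendants. Then $A_{\mathrm{root}}=[N]$, and
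$$A_t=\sum_{\sigma\text{ assigned to }t}\sigma+\sum_{s\text{ child of }t}A_s. \tag{3}$$

Let $s$ be a child of $t$. A triangle of $\partial A_s$ lies between a tetrahedron $\sigma$ of $A_s$ and a tetrahedron $\sigma'$ not in $A_s$. Some bag in the subtree of $s$ contains both, and $\sigma'$ also lies in a bag outside this subtree. Hence $\sigma'\in B_s\cap B_t$. So $\partial A_s$ is supported in both $K(s)$ and $K(t)$. Applying Proposition 13 to (3) gives
$$F_{A_t}=\sum_{s\text{ child of }t}F_{A_s}\qquad\text{on }G-Z_t, \tag{4}$$
and every function in (4) is constant on the components of $G-Z_t$.

The cops descend the tree and maintain the following invariant: when they occupy $Z_t$, the robber is at a node $v$ with $F_{A_t}(v)\ne0$. This holds at the root because $\deg f\neq0$.

Suppose it holds at $t$. By (4) there is a child $s$ such that $F_{A_s}\ne0$ on the robber's component of $G-Z_t$. The cops move to $Z_s$ by way of $Z_t\cup Z_s$. The robber runs first in $G-Z_t$ and then in $G-Z_s$. Neither run changes the value of $F_{A_s}$ at his position, so the invariant holds at $s$.

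At a leaf the right-hand side of (4) is zero, so by then the robber has been caught. The strategy uses at most $2\max_t|Z_t|\lesssim w(N)$ cops. In a path decomposition there is never more than one child, so the cops need not see the robber. Theorem 5 completes the proof for both widths. ∎

## 5 An Algorithmic Construction

**Theorem 14.** *Every closed, connected, orientable 3-manifold $M$ satisfies $w(M)\lesssim w(G(M))$.*

**The building blocks.** The next two lemmas handle the hyperbolic pieces. They are proved in the Appendix.

**Lemma 15.** *Let $Y$ be the interior of a hyperbolic piece, with net $V$. There is a compact submanifold $X\subset Y$ whose complement consists of open solid tori and one product $T^2\times(0,\infty)$ for each cusp. It has a simplicial triangulation, and a map $c$ from its tetrahedra to $V$, such that*

1. *each net point has $O(1)$ preimages;*
2. *tetrahedra that intersect have equal or adjacent images;*
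3. *tetrahedra meeting the torus that cuts off a cusp are mapped into the corresponding cusp of $Y_{<5\varepsilon}$.*

We call $X$ the *core* of the piece. Its boundary tori may have arbitrarily many triangles, which the next lemma remedies.

**Lemma 16.** *Every simplicial triangulation of a torus $F=F\times\{0\}$ extends to a triangulation of $F\times[0,1]$ with at most six triangles on $F\times\{1\}$ and with the following properties. There are at most 24 special tetrahedra, and they include all those with a face on $F\times\{1\}$. Every other tetrahedron is called ordinary and has a foot, which is a triangle or an edge of $F$. Each simplex of $F$ is the foot of at most two tetrahedra. A tetrahedron with a face on $F$ has this face as its foot, and adjacent ordinary tetrahedra have intersecting feet.*

We call the set of special tetrahedra a *socket*.

Everything else is built from a fixed finite list of triangulated *standard blocks*. The list contains the solid torus and the orientable circle bundle over the Möbius band. It also contains $\Sigma\times S^1$, where $\Sigma$ is a torus with one hole or a sphere with one to four holes.

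Only finitely many triangulated tori occur on the boundaries of these blocks and on sockets. For each of them we add to the list a triangulated $T^2\times[0,1]$ joining it to a fixed reference torus. We also add products that realize a finite generating set of $\mathrm{GL}_2(\mathbb Z)$ on the reference torus. Any gluing between two of our boundary tori is then realized, up to isotopy, by a chain of standard blocks. These chains play the role of the layered triangulations in [16].

*Proof of Theorem 14.* Assume first that $M=P$ is prime, and write $G=G(P)$. We construct graphs $H_1,H_2,H_3$ that describe increasingly fine decompositions of $P$.

**1. Cores and sockets.** Triangulate each core by Lemma 15, and attach the product from Lemma 16 to each of its boundary tori. The nodes of $H_1$ are the tetrahedra of the cores, the ordinary tetrahedra, the sockets, the Seifert pieces and the JSJ tori. Arcs record the face gluings. In addition, each JSJ torus has an arc to the socket or Seifert piece on each of its two sides.

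We apply Lemma 4 with the following assignment.

- A tetrahedron $\sigma$ of a core is sent to $\{c(\sigma)\}$.
- An ordinary tetrahedron is sent to $\{c(\sigma)\}$, where $\sigma$ is a tetrahedron of the core containing its foot.
- The socket over a torus $F$ is sent to the subgraph induced by $\{c(\sigma):\sigma\cap F\neq\emptyset\}$.
- A Seifert piece or a JSJ torus is sent to itself.

The subgraph of a socket is connected by Lemma 15(2). The adjacency condition follows from Lemma 15(2), Lemma 15(3) and Lemma 16. Each node of $G$ is used $O(1)$ times by Lemma 15(1), since a tetrahedron has boundedly many faces and edges and meets at most four boundary tori. Hence $w(H_1)\lesssim w(G)$.

**2. Fillings, fibers and handles.** For each solid torus in the complement of a core, attach a leaf to the corresponding socket.

From the base orbifold of each Seifert piece, cut off a disk around each cone point and one further disk. Then cut off one-holed tori or Möbius bands until the rest is planar. The preimage of each part that was cut off is a standard block. Attach a leaf for it to the node of the Seifert piece.

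The resulting graph $H_2$ has $w(H_2)\le w(H_1)+1$. A Seifert node of degree $d$ now stands for the product of a circle and a sphere with $d\ge1$ holes.

**3. Splitting the Seifert nodes.** We use a standard degree reduction (cf. [21]). Take an optimal decomposition $(B_t)$ of $H_2$ and root it. By duplicating bags we may assume that its tree has maximum degree at most three. We may also assume that each arc $e$ of $H_2$ has its own node $t(e)$ whose bag contains both ends of $e$. A path decomposition remains a path.

Replace each Seifert node $v$ by a copy of the subtree $\{t:v\in B_t\}$, with nodes $(v,t)$. Attach each arc $e$ at $v$ to $(v,t(e))$. Call the result $H_3$. In each bag $B_t$, replace $v$ by $(v,t)$, together with $(v,t')$ if the parent $t'$ of $t$ has $v\in B_{t'}$. This gives a decomposition of $H_3$, so $w(H_3)\le2w(H_2)$.

Each node $(v,t)$ has degree between one and four. Let it stand for the product of a circle and a sphere with that many holes. Gluing these products along the subtree gives back the product that $v$ stood for in $H_2$.

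**4. Gluing.** Let each JSJ torus stand for a standard block $T^2\times[0,1]$. Every node of $H_3$ now stands for a cluster of $O(1)$ tetrahedra. Every arc stands for face gluings or for a homeomorphism between two boundary tori, and performing all gluings yields $P$.

Realize each homeomorphism by a chain of standard blocks. This subdivides arcs of $H_3$ and increases its width by at most two. Replacing each cluster by its tetrahedra multiplies the width by $O(1)$. We obtain a triangulation $\mathcal T_P$ of $P$ with $w(\Gamma(\mathcal T_P))\lesssim w(G)$.

**5. Connected sums.** Let $M=P_1\#\cdots\#P_m$. Choose one tetrahedron $\sigma_i$ in each $\mathcal T_{P_i}$. Subdivide its interior in a fixed way, leaving its boundary unchanged, so that it contains two disjoint interior tetrahedra. Use these interior tetrahedra to form the connected sums of consecutive summands, with the appropriate orientations.

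In the decomposition for $P_i$, delete $\sigma_i$ and add to every bag the $O(1)$ remaining tetrahedra inside $\sigma_i$ and, if $i<m$, inside $\sigma_{i+1}$. Joining these decompositions in order shows that
$$w(M)\lesssim\max_i w(G(P_i))=w(G(M)).\qquad∎$$

*Proof of Theorems 1 and 2.* Theorems 14 and 12 give $w(M)\lesssim w(G(M))\lesssim w(N)$ whenever $N$ maps to $M$ with non-zero degree. Taking the identity map gives Theorem 1. ∎

*Proof of Theorem 3.* We use the algorithmic form of geometrization; see Kuperberg [19]. From a triangulation one can compute the prime and JSJ decompositions and recognize the Seifert pieces. For each hyperbolic piece one can find a geodesic triangulation by finite and semi-ideal tetrahedra with algebraic coordinates. The homeomorphism problem is also decidable.

Cut off each cusp along a horospherical torus on which $\ell<\varepsilon$. This gives a compact fundamental domain for a set containing the thick part. By developing the tetrahedra, we can list the finitely many translates of this domain that come within distance 1 of it. Since $e^\delta$ is rational, the conditions on distances and on $\ell$ in Definition 7 are then semialgebraic with algebraic coefficients.

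The Tarski–Seidenberg algorithm therefore lets us add net points one at a time and recognize when the net is maximal. This happens after finitely many steps, by compactness. It also determines the arcs. Here a point of $Y_{<5\varepsilon}$ lies in a cusp exactly when its shortest loop is parabolic, and the fixed point of that element identifies the cusp.

We can thus compute $G(M)$, and then $w(G(M))$ by exhaustive search. Let $C$ be an integer constant for Theorem 14. Enumerate all triangulations, and stop at the first one that is homeomorphic to $M$ and whose dual graph has width at most $C\,w(G(M))$. The search ends by Theorem 14, and the output has width $O(w(M))$ by Theorem 12. ∎

## 6 Applications

The geometric graph of a closed hyperbolic manifold has $O(\operatorname{vol}M)$ nodes, so Theorem 1 contains the volume bounds of [14, 20]. It also shows that the gluing maps matter only up to a constant.

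**Corollary 17.** *Let $M$ and $M'$ be closed and irreducible.*

1. *If they have the same JSJ pieces, with the same pairing of boundary tori, then $w(M)\asymp w(M')$.*
2. *The dual graph $J$ of the JSJ decomposition of $M$ satisfies $w(J)\lesssim w(M)$. If all pieces are Seifert fibered, then $w(J)\asymp w(M)$.*

*Proof.* In (1), we may take $G(M)=G(M')$. For (2), the net of each hyperbolic piece spans a connected subgraph, and each cusp of $Y_{<5\varepsilon}$ contains a net point. So $J$ is a minor of $G(M)$, up to loops and parallel arcs. If there are no hyperbolic pieces, then $G(M)$ is obtained from $J$ by subdividing each arc and discarding parallel arcs. Now apply Theorem 1. ∎

Part (2) answers Question 1 of [16]. Next, write $\mathfrak g$ for the Heegaard genus.

**Corollary 18.** *If $N$ maps to $M$ with non-zero degree, then $\operatorname{pw}(M)\lesssim\mathfrak g(N)+1$. If moreover $M$ is irreducible and non-Haken, then $\mathfrak g(M)\lesssim\mathfrak g(N)+1$.*

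*Proof.* Combine Theorem 2 with the bound $\operatorname{pw}(N)\lesssim\mathfrak g(N)+1$ from [15] (see also [14]), and with the bound $\mathfrak g(M)\le18(\operatorname{tw}(M)+1)$ for irreducible non-Haken $M$ from [17]. ∎

Now let $M$ be closed and hyperbolic. A *sweep-out* is a family $(\Omega_r)_{r\in[0,1]}$ of open sets with $\Omega_0=\emptyset$ and $\Omega_1=M$ that is continuous with respect to the volume of the symmetric difference. Define
$$\operatorname{sweep}(M)=\inf_{(\Omega_r)}\ \sup_r\ \operatorname{area}(\partial\Omega_r),\qquad
\operatorname{sep}(M)=\sup_\nu\ \inf_{1/3\le\nu(\Omega)\le2/3}\operatorname{area}(\partial\Omega).$$
In the second formula, $\nu$ ranges over the absolutely continuous probability measures and $\Omega$ over the open sets.

**Corollary 19.** *Every closed hyperbolic 3-manifold $M$ satisfies*
$$\operatorname{pw}(M)+1\asymp\operatorname{sweep}(M)\qquad\text{and}\qquad\operatorname{tw}(M)+1\asymp\operatorname{sep}(M).$$

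*Proof.* We first bound the areas by the widths. Straighten the identity of $M$ with respect to an optimal triangulation, and use the notation from the proof of Theorem 12. For a chain $A$ put $\Omega(A)=\{u_A\ne0\}$. This set is open, and its boundary lies in the image of $\operatorname{supp}\partial A$.

Each partial sum of (3) has its boundary in at most $4w(M)$ triangles. A tetrahedron can be added continuously, by starting with two of its vertices coincident and sliding one along their edge. This requires at most four more triangles. All the sets obtained in this way have boundary area at most $4\pi(w(M)+1)$. For a path decomposition they form a sweep-out.

For a tree decomposition and a given $\nu$, put $m(A)=\nu(\Omega(A))$. This function is subadditive, and $m(A_{\mathrm{root}})=1$. Choose $t$ with $m(A_t)\ge1/3$ and $m(A_s)<1/3$ for all children $s$. Add the terms of (3) in turn, each $A_s$ at once and each tetrahedron continuously. When $m$ first reaches $1/3$, it is at most $2/3$. This bounds $\operatorname{sep}(M)$.

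For the converse inequalities it suffices, by Theorem 1, to bound $w(G)$ for $G=G(M)$. Given an open set $\Omega$, let $Z(\Omega)$ be the set of net points $v$ with $\operatorname{area}(\partial\Omega\cap U_v)\ge a_0$. Then $|Z(\Omega)|\lesssim\operatorname{area}(\partial\Omega)$. For every other net point, the large component of $U_v\setminus\partial\Omega$ lies inside or outside $\Omega$. We call $v$ *inner* or *outer* accordingly. This label is constant on the components of $G-Z(\Omega)$.

Given a sweep-out, choose $0=r_0<\dots<r_n=1$ so that consecutive sets differ by volume less than $\beta$. A node labeled at two consecutive times then has the same label at both. Let the cops occupy the sets $Z(\Omega_{r_i})$ in order. An uncaught robber always stays on outer nodes, and at the end there are none. Theorem 5 gives $\operatorname{pw}(G)+1\lesssim\operatorname{sweep}(M)$.

Given a non-empty set $S$ of net points, let $\nu$ be uniform on the union of their $\delta/2$-balls, and suppose $1/3\le\nu(\Omega)\le2/3$. Each inner node of $S$ contributes at least $0.9/|S|$ to $\nu(\Omega)$, and each outer node contributes as much to $1-\nu(\Omega)$. So each component of $G-Z(\Omega)$ contains at most $\frac{20}{27}|S|<\frac34|S|$ nodes of $S$. For $|S|=1$ this forces $Z(\Omega)\ne\emptyset$, so $1\lesssim\operatorname{sep}(M)$. The separator criterion now gives $\operatorname{tw}(G)+1\lesssim\operatorname{sep}(M)$. ∎

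## 7 Discussion and Open Problems

Theorem 1 reduces questions about the order of magnitude of $\operatorname{tw}(M)$ and $\operatorname{pw}(M)$ to graph theory. For example, by the grid theorem (see [8]), a family of closed orientable 3-manifolds has unbounded treewidth exactly when its geometric graphs contain arbitrarily large grid minors. We have not tried to optimize the constants, and our method does not give exact values.

**Question 1.** Are $\operatorname{tw}(M)$ and $\operatorname{pw}(M)$ computable exactly?

The running time of a dynamic program also depends on the number of tetrahedra. We have not estimated the lengths of the gluing chains in Section 5.

**Question 2.** If $M$ has a triangulation with $n$ tetrahedra, does it have one with $O(n)$ tetrahedra and width $O(w(M))$?

## Appendix: Triangulating Cores and Sockets

*Proof of Lemma 15.* Remove from $Y$ the interiors of those components of $Y_{\le4\varepsilon}$ that meet $Y_{\le2\varepsilon}$, and call the result $X_0$. Then $\ell>2\varepsilon$ on $X_0$. Since $\ell$ is 2-Lipschitz, we have the following.

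- Every removed tube has radius at least $\varepsilon$.
- Distinct lifts to $\mathbb H^3$ of the removed tubes and cusps, which are convex sets, are at least $6\varepsilon$ apart.
- Every point within $10\delta$ of $X_0$ lies in $Y_{\ge\varepsilon}$.

In particular, the $3\delta$-neighborhood of $\partial X_0$ is a product.

Consider a Voronoi cell of the net $V$, with center $v$, that meets the $3\delta$-neighborhood of $X_0$. Then $v$ is within $4\delta$ of $X_0$. The cell contains no point at distance exactly $\delta$ from $v$, because such a point lies in $Y_{\ge\varepsilon}$ and is closer than $\delta$ to some net point. Hence the cell is a convex polyhedron inside the open $\delta$-ball about $v$. Its neighbors have centers within $2\delta$ of $v$, so it has $O(1)$ faces.

The barycentric subdivision of these cells is a simplicial complex covering the $3\delta$-neighborhood of $X_0$. It consists of geodesic tetrahedra of diameter less than $2\delta$, with $O(1)$ tetrahedra in each cell.

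Move $\partial X_0$ slightly to a parallel surface transverse to this complex. By convexity and the separation of the lifts, each edge meets the surface at most twice. All tetrahedra that meet it lie in the product neighborhood. This neighborhood is irreducible, and the surface is incompressible in it.

The usual normalization procedure therefore isotopes the surface, within the product neighborhood, to a normal surface. The procedure never increases the number of intersections with an edge, and never moves the surface into a tetrahedron it did not meet. So each tetrahedron contains at most four normal disks.

Let $X$ be the image of $X_0$ under the ambient isotopy. Cut the tetrahedra along the normal disks, keep the polyhedra lying in $X$, and subdivide barycentrically once more. Let $c(\sigma)$ be the center of the Voronoi cell containing $\sigma$.

Each cell contains $O(1)$ tetrahedra, which gives (1). Intersecting cells have centers within $2\delta$ of each other, which gives (2). If $\sigma$ meets $\partial X$, then $c(\sigma)$ is joined to the corresponding torus of $\partial X_0$ by a path of length at most $4\delta$. Along this path $\ell\le4\varepsilon+8\delta<5\varepsilon$, which gives (3). ∎

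*Proof of Lemma 16.* Choose a spanning tree of the dual graph of $F$. The edges it does not cross form a connected graph whose complement is an open disk. Repeatedly delete vertices of degree one. The remaining graph $H$ still has a disk as its complement, and it has Euler characteristic $-1$. So it consists of at most two branch vertices joined by at most three paths, which we call branches.

Give $F\times[0,1]$ the following cell structure. The bottom carries the given triangulation. The top has one vertex for each branch vertex, one edge for each branch, and a single 2-cell with at most six sides. There is a vertical edge over each branch vertex, a vertical 2-cell over each branch, and a single 3-cell.

Cone the top 2-cell and each vertical 2-cell from a new interior vertex. The boundary sphere of the 3-cell is now triangulated, with each vertical triangle appearing twice. Cone it from a new interior vertex.

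A tetrahedron is ordinary if it is the cone over a bottom triangle, or over a vertical triangle whose base is an edge of $H\times\{0\}$. That bottom triangle or edge is its foot. Two ordinary tetrahedra are adjacent only if their triangles share an edge on the boundary sphere or are the two copies of one vertical triangle. In either case their feet share a vertex.

The remaining tetrahedra are special. At most six lie over the top. Each of the at most three vertical 2-cells has three further triangles, each appearing twice. This gives at most $6+18=24$ special tetrahedra. ∎
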